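# Entropy Functions on Ten Two-Dimensional Faces of the Polymatroidal Region of Degree Four: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Chen and Cheng determined the entropy functions on eight types of $2$-dimensional faces of $\Gamma_4$ and gave inner and outer bounds on two more. We give a short proof of all ten results. Six of them are read off from one lemma on partitions of a Latin square. Two converses that were proved by analyzing the components of a graph follow from counting the most probable symbols of one variable. Four tabulated arrays of order six are replaced by two sums of smaller examples and two explicit transversals of a single Latin square.

**Index terms:** entropy function, polymatroid, orthogonal array, Latin square, transversal.

## I. Introduction

Let $\mathbf X=(X_i,\,i\in N_n)$ be a finite-valued random vector, where $N_n=\{1,\dots,n\}$. Its *entropy function* assigns $\mathbf h(A)=H(X_A)$ to each $A\subseteq N_n$, and set functions of this form are called *entropic*. They are nonnegative, monotone and submodular, so they lie in the polyhedral cone $\Gamma_n$ of polymatroids [1]. For $n\ge4$ they are not dense in it [2]. One way to study them is to ask which points of a given face of $\Gamma_n$ are entropic.

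Matúš [3] and Chen and Yeung [4] answered this question for the nontrivial $2$-dimensional faces of $\Gamma_3$. Liu and Chen [5] sorted the $2$-dimensional faces of $\Gamma_4$ into $59$ types and settled $49$. The main result of Liu, Chen and Cheng [6] consists of ten theorems on the remaining types. Eight are exact, and two leave a gap at order six.

Liu and Chen [7] later treated those two faces together and closed both gaps, in one case through an enumeration over the Latin squares of order six. He and Chen [8], [9] studied faces spanned by two matroids for general $n$. For the exact regions in Theorems III-A.1 and III-A.2 below, they refer to [6].

This paper proves the ten theorems of [6] at their full strength. The later sharpenings in [7] are neither used nor reproved. Beyond basic properties of entropy, we quote only the classical existence theorem for orthogonal Latin squares. That theorem is also an input to [6] and [7]. It cannot be avoided, since it is equivalent to the case $b=0$ of Theorem III-A.2.

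Section II fixes notation and constructs the one design of order six that we need. Section III proves the ten theorems in the order of [6] and then compares the proofs with the earlier ones.

## II. Preliminaries

Logarithms are to base $2$, and $v$ is always a positive integer. As in [6], each $X_i$ has a finite alphabet $\mathcal X_i$ whose symbols all have positive probability. We write $p(x_A)$ for marginal probabilities and $ij$ for $\{i,j\}$. For a list $\boldsymbol\alpha$ of positive integers, $H(\boldsymbol\alpha)$ is the entropy of the distribution proportional to $\boldsymbol\alpha$.

### A. Integer polymatroids and faces

With $[\cdot]$ denoting an indicator, the rank functions we need on $N_4$ are
$$
\begin{aligned}
U^{B}_{k,m}(A)&=\min\{k,\,|A\cap B|\},\qquad |B|=m,\\
\mathcal W_2^{ij}(A)&=\min\{2,\,|A|-[ij\subseteq A]\},\\
\hat U^i_{k,5}(A)&=\min\{k,\,|A|+[i\in A]\}.
\end{aligned}
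$$
The superscript $B$ is omitted when $B=N_4$. The face $(\mathbf r_1,\mathbf r_2)$ consists of the functions $a\mathbf r_1+b\mathbf r_2$ with $a,b\ge0$. We denote such a function by $(a,b)$.

### B. Orthogonal arrays and Latin squares

A $\mathrm{VOA}(U_{2,m},v)$ is an array with $v^2$ rows and $m$ columns, with $v$ symbols in each column, in which no two rows agree in two columns.

For $m=3$ this is a *Latin square* of order $v$, and we call its triples *cells*. An *$i$-line* is the set of $v$ cells with a given value in coordinate $i$. A set of cells is a *$k$-plex* if it meets every line exactly $k$ times, and a *transversal* is a $1$-plex (see [10]). A $\mathrm{VOA}(U_{2,4},v)$ is thus a Latin square partitioned into $v$ transversals or, equivalently, a pair of orthogonal Latin squares. Put
$$\chi=\{1,2,3,\dots\}\setminus\{2,6\}.$$

**Theorem II-B.1** (Tarry [11]; Bose, Shrikhande and Parker [12]). *A $\mathrm{VOA}(U_{2,4},v)$ exists if and only if $v\in\chi$.*

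At order six we use the following substitute.

**Lemma 1.** *There is a Latin square of order $6$ that has*

1. *four pairwise disjoint transversals, and*
2. *twelve transversals that together cover every cell exactly twice.*

*Proof.* On $\mathbb Z_5\cup\{\infty\}$ take the cells
$$
\Big(x,y,\frac{x+y}2\Big),\quad (x,x,\infty),\quad (x,\infty,x),\quad (\infty,x,x),\quad(\infty,\infty,\infty),
$$
where $x,y\in\mathbb Z_5$ and $x\ne y$. They form a Latin square: it is the square $(x+y)/2$ with each diagonal symbol moved to a new row and a new column and replaced by $\infty$. The square is invariant under transposition of the first two coordinates. It is also invariant under each map $x\mapsto ux+c$ with $u\neq0$, applied to all coordinates and fixing $\infty$. Two of its transversals are
$$
\begin{aligned}
\tau&=\{(\infty,3,3),\ (4,\infty,4),\ (1,1,\infty),\ (0,4,2),\ (2,0,1),\ (3,2,0)\},\\
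\sigma&=\{(x,x+2,x+1):x\in\mathbb Z_5\}\cup\{(\infty,\infty,\infty)\}.
\end{aligned}
$$

1) Each cell of $\tau$ has exactly one entry in $\{0,\infty\}$, and the value and position of this entry identify the cell within $\tau$. Multiplication by $u\ne0,1$ keeps this entry and changes the other two. Hence $\tau,2\tau,3\tau,4\tau$ are pairwise disjoint.

2) Name each cell by its first two coordinates $(x,y)$. In the last four cells of $\tau$, the difference $y-x$ is $0,-1,-2,-1$. So $\sigma$ and the five translates of $\tau$ cover the cells with $y-x=-1$ twice, those with $y-x=1$ not at all, and every other cell once, including those with $x$ or $y$ equal to $\infty$. These six transversals and their transposes cover every cell twice. ∎

**Remark.** This is the classical square of the one-factorization of $K_6$. The twelve transversals were suggested by the six-vertex triangulation of the projective plane: they are its vertex links, traversed in both directions. Partitions of squares of order six were studied by Finney [13], and [6] tabulates a square with each of the two properties, one of them taken from Euler. We claim no novelty for the existence of these designs.

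### C. Entropy functions on the extreme rays

We use three standard facts.

- A sum of entropic functions is entropic. To see this, pair the coordinates of two independent random vectors.
- By continuity, every number in $[0,\log v]$ is the entropy of a variable on $v$ symbols. Copying one variable into the coordinates in $B$ shows that $bU^B_{1,m}$ is entropic for all $b\ge0$.
- For $v\in\chi$, a uniformly chosen row of a $\mathrm{VOA}(U_{2,4},v)$ has entropy function $(\log v)U_{2,4}$.

## III. Characterization of Entropy Functions on the Ten Faces

In each proof of necessity, $\mathbf X$ denotes a random vector with entropy function $\mathbf h$. Recall that $X_i$ and $X_j$ are independent exactly when $\mathbf h(ij)=\mathbf h(i)+\mathbf h(j)$. Likewise, $X_A$ determines $\mathbf X$ exactly when $\mathbf h(A)=\mathbf h(N_4)$.

We begin with the cancellation argument used throughout [5]–[9].

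**Lemma 2.** *Suppose that $X_k$ is independent of $X_i$ and of $X_j$, and that each of $X_{ik}$ and $X_{jk}$ determines $\mathbf X$. Then $p(x_i)=p(x_j)$ for every $x$ in the support of $\mathbf X$. If $X_i$ and $X_j$ are also independent, they are uniform on alphabets of the same size.*

*Proof.* On the support, $p(x_i)p(x_k)=p(x)=p(x_j)p(x_k)$. If $X_i$ and $X_j$ are independent, every pair $(x_i,x_j)$ occurs in the support. ∎

The next lemma serves both Theorem III-A.3 and Theorem III-D.1. Treating their faces together is an idea of [7].

**Lemma 3.** *Suppose that $X_1,\dots,X_4$ are pairwise independent and that $X_{i4}$ determines $\mathbf X$ for $i=1,2,3$. Then $X_1,X_2,X_3$ are uniform on alphabets of a common size $v$. If $v=2$, then $H(X_{123})=3$.*

*Proof.* The first claim is Lemma 2 with $k=4$. For $v=2$, name the symbols $\pm1$. Given $X_4$, the variables $X_1$ and $X_2$ determine each other. So the product $X_1X_2$ is a function of $X_4$ and is therefore independent of $X_3$. Thus $\mathbb E[X_1X_2X_3]=0$. The means of $X_i$ and of $X_iX_j$ for distinct $i,j\le3$ vanish too, and so
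$$p(x_1,x_2,x_3)=\tfrac18\,\mathbb E\prod_{i=1}^3(1+x_iX_i)=\tfrac18.\qquad∎$$

### A. Faces spanned by $U_{2,4}$ and a rank-one matroid

By Subsection II-C, on these faces $(\log v,0)$ is entropic for $v\in\chi$, and an entropic point stays entropic when $b$ increases. The first two converses rest on one count.

**Lemma 4.** *Suppose that $X_4$ is independent of $X_1$ and of $X_2$, and that each of $X_{12},X_{14},X_{24}$ determines $\mathbf X$. Put $v=|\mathcal X_4|$. Let $q=\max p(x_1)$, and let $n$ be the number of symbols attaining this maximum. Let $\mathbf T$ be the array whose rows are the support points with $p(x_1)=q$. Then $\mathbf T$ has $nv$ rows, each of its first two columns has $n$ symbols, and*
$$\log v\le\log n\le\log(1/q)\le H(X_1).\tag{1}$$

*Proof.* By Lemma 2, the rows of $\mathbf T$ are also the support points with $p(x_2)=q$. Their total probability is $nq$, so the second column has $n$ symbols.

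Each $x_1$ lies in exactly $v$ support points, one for each $x_4$, and these points have distinct second coordinates. Hence $\mathbf T$ has $nv$ rows and $v\le n$. The other two inequalities follow from $nq\le1$ and $p(x_1)\le q$. ∎

**Theorem III-A.1.** *On $(U_{2,4},U^{123}_{1,3})$, the point $(a,b)$ is entropic if and only if $a\le\log v\le a+b$ for some $v\in\chi$.*

This is the condition in [6]. Indeed, if $\log(w-1)<a\le\log w$ for an integer $w$, the least $v\in\chi$ with $a\le\log v$ is $w$ when $w\ne2,6$, and $w+1$ otherwise.

*Proof.* Here $\mathbf h(i)=a+b$ for $i\le3$, $\mathbf h(4)=a$, and $\mathbf h(A)=2a+b$ for $|A|\ge2$. So Lemma 4 applies, and it also applies with $X_3$ in place of $X_2$. By (1),
$$a\le\log v\le\log n\le a+b.$$
If $n>v$, we are done, because one of $v$ and $v+1$ is in $\chi$. If $n=v$, then $\mathbf T$ has $v^2$ rows and $v$ symbols in each column, and any two entries determine a row. It is then a $\mathrm{VOA}(U_{2,4},v)$, so $v\in\chi$.

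Conversely, take a $\mathrm{VOA}(U_{2,4},v)$. Draw its fourth symbol from a distribution of entropy $a$, and choose uniformly among the $v$ rows with that symbol. The first three entries are each uniform, and any two entries determine the row, whose entropy is $a+\log v$. This realizes $(a,\log v-a)$, and we may then increase $b$. ∎

**Theorem III-A.2.** *On $(U_{2,4},U^{12}_{1,2})$, the point $(a,b)$ is entropic if and only if $a=\log v$, where $v\in\chi$, or $v\in\{2,6\}$ and $b\ge1$.*

*Proof.* Here $\mathbf h(1)=\mathbf h(2)=a+b$, $\mathbf h(3)=\mathbf h(4)=a$, $\mathbf h(34)=2a$, and $\mathbf h(A)=2a+b$ for all other nonempty $A$. By Lemma 2 with $k=1$, the pair $(X_3,X_4)$ is uniform on $v^2$ values and $a=\log v$.

Suppose $b<1$. Then (1) gives $q>1/(2v)$, so every row of $\mathbf T$ has probability $q/v>1/(2v^2)$. Two rows therefore cannot share their pair $(x_3,x_4)$. Hence $nv\le v^2$, which forces $n=v$. Every other pair of entries also determines a row, so $\mathbf T$ is a $\mathrm{VOA}(U_{2,4},v)$ and $v\in\chi$.

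It remains to realize $(1,1)$ and $(\log6,1)$. For independent uniform $R,C,E\in\mathbb Z_2$, the vector
$$\big((R,E),\ (C,E),\ R+C,\ R+C+E\big)$$
realizes $(1,1)$. Adding $(\log3,0)$ gives $(\log6,1)$. ∎

**Theorem III-A.3.** *On $(U_{2,4},U^4_{1,1})$, every entropic point has $a=\log v$ with $v\ne2$. The point $(\log v,b)$ is entropic if $v\in\chi$, or if $v=6$ and $b\ge1$.*

*Proof.* Here $\mathbf h(A)=a\min\{2,|A|\}+b[4\in A]$, so Lemma 3 applies. It gives $a=\log v$, and it excludes $v=2$ because $\mathbf h(123)=2a$.

It remains to realize $(\log6,1)$. Let $X_4$ be a uniform choice among the twelve transversals of Lemma 1, and let $(X_1,X_2,X_3)$ be a uniform cell of that transversal. Every cell is covered twice, so this cell is uniform on the square. Also $H(X_4)=\log12$, and for $i\le3$ the pair $X_{i4}$ is uniform on $72$ values and determines $\mathbf X$. These are the required entropies. ∎

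### B. Faces spanned by two rank-two polymatroids

We set up the six faces of this subsection and the next together. After relabeling $U^{123}_{2,3}$ as $U^{234}_{2,3}$, all their generators agree with $U_{2,4}$ except possibly on the sets $1,12,13,14$. A point $\mathbf h=(a,b)$ is therefore determined by $\ell=a+b$ and its *profile* $(d;d_2,d_3,d_4)$, where
$$d=\mathbf h(N_4)-\mathbf h(1)=2\ell-\mathbf h(1),\qquad d_i=\mathbf h(1i)-\mathbf h(1).$$
The profile is linear in $\mathbf h$, and its values on the generators are as follows.

| $U_{2,4}$ | $\mathcal W_2^{12}$ | $\mathcal W_2^{13}$ | $U^{234}_{2,3}$ | $\hat U^1_{2,5}$ |
|---|---|---|---|---|
| $(1;1,1,1)$ | $(1;0,1,1)$ | $(1;1,0,1)$ | $(2;1,1,1)$ | $(0;0,0,0)$ |

Now partition the cells of a Latin square of order $v$ into nonempty *blocks*. Let $(X_2,X_3,X_4)$ be a uniform cell, and let $X_1$ be its block. The *profile of the partition* is that of this random vector, so $d=H(X_{234}\mid X_1)$ and $d_i=H(X_i\mid X_1)$. For a block $K$, let $K_i$ be the set of values that $X_i$ takes on $K$.

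**Lemma 5.** *A point on one of these six faces is entropic if and only if $\ell=\log v$ and some partition of a Latin square of order $v$ has the same profile. For any partition of such a square and distinct $i,j\in\{2,3,4\}$:*

- *(a) $d_i=0$ if and only if every block lies in one $i$-line;*
- *(b) $d_i=d$ if and only if every block meets each $i$-line at most once;*
- *(c) $d_i=\log v$ if and only if every block meets all $i$-lines equally often;*
- *(d) $d_i+d_j=d$ if and only if $|K|=|K_i||K_j|$ for every block $K$. In this case $X_i$ is uniform on $K_i$ given $X_1=K$.*

*Proof.* If the point is entropic, then $X_2,X_3,X_4$ are pairwise independent and any two of them determine $\mathbf X$. By Lemma 2 each is uniform on $v$ symbols. So they form a uniform cell of a Latin square, and $X_1$ is a function of that cell. Conversely, the entropy function of a partition agrees with $(\log v)U_{2,4}$ outside $1,12,13,14$, and the profile fixes those four values.

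Given $X_1=K$, the pair $X_{ij}$ is uniform on $|K|$ elements of $K_i\times K_j$. With $e_i=H(X_i\mid X_1=K)$, we therefore have
$$e_i\ge0,\qquad e_i\le\log|K|,\qquad e_i\le\log v,\qquad e_i+e_j\ge\log|K|.$$
Equality holds, respectively, exactly when $X_i$ is constant on $K$, injective on $K$, conditionally uniform on all $v$ symbols, and conditionally independent of $X_j$. The last happens exactly when the $|K|$ elements fill $K_i\times K_j$. Averaging over the blocks gives (a)–(d). ∎

In the next six proofs we may thus assume $\ell=\log v$. It only remains to identify the partitions with the required profile.

**Theorem III-B.1.** *On $(U_{2,4},\mathcal W_2^{12})$, the point $(a,b)$ is entropic if and only if $a+b=\log v$ and there is a $v^2\times4$ array with the following properties. Columns $1,3,4$ and columns $2,3,4$ each form a Latin square of order $v$, and $a=H(\boldsymbol\alpha)-\log v$, where $\boldsymbol\alpha$ lists the multiplicities of the pairs occurring in columns $1,2$.*

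*Proof.* The profile is $(\ell;a,\ell,\ell)$. By (b) and (c), the equations $d_3=d_4=d=\ell$ say that every block meets each $3$-line and each $4$-line exactly once. Equivalently, coordinates $1,3,4$ form a Latin square. The remaining equation is $a=d_2=H(X_{12})-H(X_1)=H(\boldsymbol\alpha)-\log v$. ∎

**Theorem III-B.2.** *On $(U_{2,4},U^{123}_{2,3})$, the point $(a,b)$ is entropic if and only if $a+b=\log v$, $a=H(\boldsymbol\alpha)$ for a partition $\boldsymbol\alpha$ of the integer $v$, and $(a,b)\ne(1,0),(\log6,0)$.*

*Proof.* After relabeling, the profile is $(2\ell-a;\ell,\ell,\ell)$. By (c), this says that every block $K$ is a $(|K|/v)$-plex and that $a=H(X_1)=H(\boldsymbol\alpha)$, where $\boldsymbol\alpha$ lists the integers $|K|/v$.

For $v\in\chi$, merging $v$ disjoint transversals produces every $\boldsymbol\alpha$. For $v\in\{2,6\}$, some square has $v-2$ disjoint transversals, trivially or by Lemma 1. Its other cells form a $2$-plex, so merging produces every $\boldsymbol\alpha$ except $(1,\dots,1)$. That partition corresponds to the point $(\log v)U_{2,4}$, which is not entropic by Theorem III-A.2. ∎

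**Theorem III-B.3.** *On $(\hat U^1_{2,5},\mathcal W_2^{12})$, the point $(a,b)$ is entropic if and only if $a+b=\log v$ and $a=\frac1v\sum_{i=1}^vH(\boldsymbol\alpha_i)$ for some partitions $\boldsymbol\alpha_1,\dots,\boldsymbol\alpha_v$ of $v$.*

*Proof.* The profile is $(b;0,b,b)$. By (a), $d_2=0$ says that the blocks arise by splitting the $2$-lines. The sizes of the pieces can be any partitions $\boldsymbol\alpha_1,\dots,\boldsymbol\alpha_v$ of $v$. Then $d_3=d_4=d$ holds automatically by (b). The remaining equation is $a=\ell-d=H(X_1)-H(X_2)=H(X_1\mid X_2)$, and this is the stated average. ∎

### C. Faces involving Latin square decompositions

View a Latin square as a $v\times v$ table of symbols. Three kinds of partition of its cells were introduced in [6].

- In a *uniform decomposition*, each block is a rectangle that contains every symbol exactly once. There are then $v$ blocks. The $i$th has row set $A_i$ and column set $B_i$.
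- In a *suborder decomposition*, each block is itself a Latin square.
- In a *$\{1\}$-partial $\mathrm{VOA}(U_{2,4},v)$*, each block meets every line at most once. The number of blocks is then between $v$ and $v^2$. In [6] the block labels are written as the first column of an array.

**Theorem III-C.1.** *On $(\mathcal W_2^{12},\mathcal W_2^{13})$, the point $(a,b)$ is entropic if and only if some Latin square, of order $v$ say, has a uniform decomposition with*
$$a=\log v-\frac1v\sum_{i=1}^v\log|B_i|,\qquad b=\log v-\frac1v\sum_{i=1}^v\log|A_i|.$$

*Proof.* Since $|A_i||B_i|=v$, the stated condition includes $\ell=\log v$. The profile is $(\ell;b,a,\ell)$. Read $X_3$ as the row, $X_2$ as the column and $X_4$ as the symbol.

By (d), $d_2+d_3=d$ says that the blocks are rectangles. By (b) and (c), $d_4=d=\ell$ says that each block contains every symbol once. The remaining equations are $a=\ell-d_2$ and $b=\ell-d_3$. By (d), $d_2$ and $d_3$ are the averages of $\log|B_i|$ and $\log|A_i|$. ∎

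**Theorem III-C.2.** *On $(\hat U^1_{2,5},U^{234}_{2,3})$, the point $(a,b)$ is entropic if and only if $a+b=\log v$ and some Latin square of order $v$ has a suborder decomposition, with blocks of orders $m_1,\dots,m_t$, such that $a=\frac12H(m_1^2,\dots,m_t^2)$.*

*Proof.* The profile is $(2b;b,b,b)$. Equivalently, $d_i+d_j=d$ for all three pairs, and $d=2b$. By (d), the first condition says that
$$|K|=|K_2||K_3|=|K_2||K_4|=|K_3||K_4|$$
for every block. This means that the three sets $K_i$ have a common size $m$ and $|K|=m^2$, that is, $K$ is a Latin square. The second condition reads $2a=H(X_1)$. ∎

**Theorem III-C.3.** *On $(\hat U^1_{2,5},U_{2,4})$, the point $(a,b)$ is entropic if and only if $a+b=\log v$ and there is a $\{1\}$-partial $\mathrm{VOA}(U_{2,4},v)$ whose list $\boldsymbol\alpha$ of block sizes satisfies $a=H(\boldsymbol\alpha)-\log v$.*

*Proof.* The profile is $(b;b,b,b)$. By (b), $d_2=d_3=d_4=d$ says that each block meets every line at most once. The remaining equation is $a=\ell-d=H(X_1)-\log v$. ∎

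### D. The face $(\hat U^4_{3,5},U_{2,4})$

**Theorem III-D.1.** *On $(\hat U^4_{3,5},U_{2,4})$, every entropic point satisfies $a+b=\log v$ for some $v$. On the segment $a+b=\log v$:*

- *if $v\in\chi$, every point is entropic;*
- *if $v=2$, exactly the point $(1,0)$ is entropic;*
- *if $v=6$, every point with $a\ge1$ is entropic, and $(0,\log6)$ is not.*

*Proof.* Put $\ell=a+b$. For distinct $i,j\le3$,
$$\mathbf h(i)=\ell,\quad \mathbf h(ij)=2\ell,\quad \mathbf h(4)=\ell+a,\quad \mathbf h(i4)=\mathbf h(123)=\mathbf h(N_4)=2\ell+a,\tag{2}$$
and monotonicity fixes the other values. Lemma 3 gives $\ell=\log v$, and it gives $a=1$ when $v=2$. The point $(0,\log6)$ is $(\log6)U_{2,4}$, which Theorem III-A.2 excludes.

For $v\in\chi$, let $\mathbf Y$ be a uniform row of a $\mathrm{VOA}(U_{2,4},v)$ with symbols in $\mathbb Z_v$. Let $S\in\mathbb Z_v$ be independent of $\mathbf Y$ with $H(S)=a$, and put
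$$\mathbf X=\big(Y_1,\ Y_2,\ Y_3+S,\ (Y_4,S)\big).$$
Any two of $X_1,X_2,X_3$ are uniform on $\mathbb Z_v^2$, even given $S$. Also $H(X_4)=\ell+a$. Each of $X_{14},X_{24},X_{34},X_{123}$ determines $(\mathbf Y,S)$, whose entropy is $2\ell+a$. Thus (2) holds.

The point $(1,0)$ is realized by independent uniform $X_1,X_2,X_3\in\mathbb Z_2$ and $X_4=(X_1+X_2,\,X_1+X_3)$.

Finally, if $a+b=\log6$ and $a\ge1$, then
$$(a,b)=(1,0)+(a-1,b).$$
The second summand lies on the segment for $v=3$, so both summands are entropic. ∎

### E. Discussion

Several constructions above come from [6]:

- the weighted array in Theorem III-A.1;
- the two binary examples;
- the use of a double cover in Theorem III-A.3 and of merging in Theorem III-B.2;
- the random shift in Theorem III-D.1, written here as in [7].

The idea of restricting to three variables that form a Latin square is also in [6], where it is carried out face by face. The simplifications are as follows.

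| Step | Earlier proofs | This paper |
|---|---|---|
| Converses of III-A.1 and III-A.2 | Two analyses of the components of a colored bipartite graph, and the theorem of [3], in [6] | One count of the most probable symbols (Lemma 4) |
| The six faces of III-B and III-C | Six separate computations with probability mass functions [6] | Four equality cases of basic entropy inequalities (Lemma 5) |
| Order two in III-A.3 and III-D.1 | Two case analyses [6], or a linear system for a distribution on arrays [7] | $\mathbb E[X_1X_2X_3]=0$ |
| Order six in III-A.2 | A $72$-row table [6] | A sum of orders two and three |
| Order six in III-D.1, $a\ge1$ | A $216$-row array built from tables [6], or interpolation from a list of twelve difference pairs [7] | A sum of orders two and three |
| Order six in III-A.3 and III-B.2 | Tables of $72$ and $36$ rows [6]; twelve tabulated transversals for III-A.3 [7] | Two transversals and the symmetries of one square (Lemma 1) |

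In particular, only two of the ten theorems need a design special to order six, and the same square serves both.
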